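\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DE}{\mathbb{D}_E}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\OX}{\mathcal{O}^{\exp}_{\hat{X}}}
\newcommand{\OY}{\mathcal{O}^{\exp}_{\hat{Y}}}

\title{A short proof of the edge of the wedge theorem\\
for holomorphic functions of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the edge of the wedge theorem of Honda and Umeta, on
which the theory of Laplace hyperfunctions in several variables rests. The
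variables are made real one at a time, and a quadratic change of coordinates
reduces each step to the identity theorem. The argument allows holomorphic
parameters and also treats the real sphere at infinity.
\end{abstract}

\section{Introduction}

Laplace hyperfunctions of one variable are due to H.~Komatsu \cite{Ko}, who used
them to free operational calculus from growth restrictions. N.~Honda and
K.~Umeta made them into a sheaf in \cite{HU1} and passed to several variables in
\cite{HU2}. The basis of their construction is an edge of the wedge theorem
(\cite{HU2}, Theorem 3.12): the local cohomology of the sheaf $\OX$ of
holomorphic functions of exponential type along $\overline{\R^n}\times\C^m$ is
concentrated in degree $n$. Its predecessors are the theorem of M.~Sato
\cite{Sa} for ordinary holomorphic functions and the versions with growth
conditions of T.~Kawai \cite{Kaw} and Y.~Saburi \cite{Sab}.

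\medskip

Our purpose is to give a simpler proof of this theorem and of its companion for
$\partial\R^n\times\C^m$ (\cite{HU2}, Theorem 3.15). The only earlier proof known
to us is that of \cite{HU2}; the later treatment \cite{HU3} quotes the result.
That proof takes as input Sato's theorem and the vanishing theorems of
\cite{HU1}. It establishes a Martineau type theorem by means of damped Cauchy
integrals over unbounded paths, and deduces vanishing results for polydiscs and
their differences. It then transfers these to analytic polyhedra by an embedding
in a larger space and a Koszul resolution, and ends with a Mayer--Vietoris
argument.

We use instead an induction on the number $d$ of real variables. The substitution
\[
w_{d+1}\longmapsto w_{d+1}+\ii\,(w_1^2+\dots+w_d^2)
\]
bends $\R^{d+1}$ into a paraboloid in $\R^d\times\C$, whose fibers over the
$w_{d+1}$-plane are compact, and empty over the lower half plane. A class of
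degree $d$ supported there is determined by one holomorphic function, and this
function vanishes on an open set. The substitution respects exponential type, so
the variable which tends to infinity is handled like the others. None of the
unbounded paths, analytic polyhedra or Koszul complexes are needed. Apart from
elementary function theory and general facts on sheaf cohomology (\cite{Kan},
\cite{KS}), we use only H\"ormander's $L^2$ existence theorem for $\dbar$. No
result of \cite{HU1} or \cite{HU2} is assumed, and Sato's theorem is proved along
the way.

Several ingredients are borrowed. Our chart at infinity is that of \cite{HU2}
composed with a logarithm, and the degrees above $n$ are handled, as there, by
counting the sets of a Leray covering. Theorem \ref{vanishing} is a variant of
the vanishing theorems of \cite{HU1}; the use of $L^2$ estimates for such sheaves
goes back to \cite{Kaw}. Lemma \ref{unique} is the elementary case of a Martineau
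type theorem (compare \cite{Kan}, \cite{KKK} and the first half of the proof of
\cite{HU2}, Theorem 3.1), and the function $\sum w_j^2$ serves in \cite{HU2} to
cut out polyhedra. Bending a hypersurface to make supports compact is Holmgren's
device. Unique continuation of hyperfunctions in holomorphic parameters is
classical \cite{SKK}, and the general idea of deriving edge of the wedge theorems
from Stein vanishing and unique continuation is found in \cite{KL}. Our
contribution is the inductive arrangement, which makes the elementary Lemma
\ref{unique} sufficient, together with the weights used in Section 2.

\medskip

Section 2 introduces a local model of the compactification and proves the
vanishing of higher cohomology on suitable open subsets of it. Section 3 contains
the uniqueness lemma and the main result, Theorem \ref{main}. In Section 4 we
recall how Laplace hyperfunctions are obtained from it.

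\section{A vanishing theorem on admissible open subsets}

Let $n\ge1$ and $m\ge0$. Let $M$ be an $n$-dimensional Euclidean space and $E$
its complexification; an orthonormal basis identifies them with $\R^n$ and
$\C^n$. The radial compactification $\DE=E\sqcup S^{2n-1}\infty$ is topologized so
that $z\mapsto(|z|,z/|z|)$ extends to a homeomorphism of $\DE\setminus\{0\}$ onto
$(0,+\infty]\times S^{2n-1}$. With $T:=\C^m$, put
\[
X:=E\times T,\qquad \hat X:=\DE\times T,\qquad N:=M\times T .
\]
We write $\overline N$ for the closure of $N$ in $\hat X$, and
$\partial N:=\overline N\setminus N$.

\begin{definition}[\cite{HU1}, \cite{HU2}]\label{exp}
A section of the sheaf $\OX$ on an open set $\Omega\subset\hat X$ is a holomorphic
function $f(z,t)$ on $\Omega\cap X$ such that each compact $K\subset\Omega$ admits
constants $C,H>0$ with $|f|\le Ce^{H|z|}$ on $K\cap X$.
\end{definition}

We shall work in the following local model. Give $\LL:=(-\infty,+\infty]+\ii\,\R$
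the product topology, and put
\[
Y:=\C^n\times T\ \subset\ \hat Y:=\C^{n-1}\times\LL\times T,
\]
with coordinates $(w,t)$, where $w_j=x_j+\ii\,y_j$. Let $\rho:=e^{x_n}$, and define
$\OY$ as in Definition \ref{exp}, with $\rho$ in place of $|z|$. We consider the
closed subsets
\[
Z_d:=\{y_1=\dots=y_d=0\}\quad(0\le d\le n),\qquad
Z_\infty:=Z_n\cap\{x_n=+\infty\}
\]
of $\hat Y$. In particular $Z_0=\hat Y$.

\begin{lemma}\label{chart}
Near any point of $\overline N$, the system $(\hat X,\OX,\overline N,\partial N)$
is isomorphic to the restriction of $(\hat Y,\OY,Z_n,Z_\infty)$ to an open set.
\end{lemma}

\begin{proof}
At a point of $N$ we use the identity map $X\to Y$. A point of $\partial N$ can be
brought to the form $((0,\dots,0,1)\infty,t)$ by an orthogonal transformation of
$M$. Write $w'=(w_1,\dots,w_{n-1})$. The map $z=e^{w_n}(w',1)$ is biholomorphic
from $\{|y_n|<\pi/2\}$ onto $\{\operatorname{Re}z_n>0\}$, and
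\[
|z|=\rho\,\sqrt{1+|w'|^2},\qquad
\frac{z}{|z|}=\frac{e^{\ii\,y_n}(w',1)}{\sqrt{1+|w'|^2}} .
\]
The second formula maps $\C^{n-1}\times(-\pi/2,\pi/2)$ homeomorphically onto an
open hemisphere. Hence the map extends to a homeomorphism up to $x_n=+\infty$, and
by the first formula it identifies the two growth conditions. Finally, $z/|z|$ is
real exactly when $y_1=\dots=y_n=0$.
\end{proof}

\begin{definition}
An open subset $\Omega$ of $\hat Y$, $\LL$ or $\C$ is \emph{admissible} if there is
a continuous function $u:\Omega\to[0,\infty)$, plurisubharmonic on the finite part
of $\Omega$, such that all the sets $\{u\le c\}$ are compact.
\end{definition}

Adding the functions $u$, we see that finite intersections of admissible sets are
admissible, and so are products in $\hat Y$ of $n+m$ admissible factors.

\begin{lemma}\label{examples}
The following sets are admissible.
\begin{enumerate}
\item Every bounded open set $G\subset\C$.
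\item Every half strip
$S=\{x+\ii\,y\in\LL;\ a<x\le+\infty,\ |y-b|<\epsilon\}$, where $a,b\in\R$ and
$\epsilon>0$.
\item The sets $S\setminus\{y=0\}$ and $S\setminus\{+\infty\}$, when $b=0$ and
$\epsilon<\pi/2$. Here $+\infty$ is the point $x=+\infty$, $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $G$, take $u(w)=\sup_{c\notin G}|w-c|^{-1}$. For $S$, take the convex function
$u=(x-a)^{-1}+(\epsilon-|y-b|)^{-1}$, and for $S\setminus\{y=0\}$ take
$u+|y|^{-1}$.

For $S\setminus\{+\infty\}$, which is needed only for $\partial N$, write
$e^{x+\ii\,y}=\xi+\ii\,\eta$, so that $\xi>0$, and put
\[
v_1:=\min\Bigl\{e^x,\frac1{|\sin y|}\Bigr\},\qquad
v_2:=\begin{cases}2e^{\xi}\cos\eta&(|\eta|\le\pi/2),\\
0&(|\eta|\ge\pi/2).\end{cases}
\]
The function $v_2$ is subharmonic, being continuous, non-negative, and harmonic
where it is positive. The function $v_1$ equals $e^x$ for $|\eta|\le1$ and
$1/|\sin y|$ for $|\eta|\ge1$, so it is subharmonic off the curves $|\eta|=1$. On
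these curves $v_2>e^\xi\ge1+\xi\ge\sqrt{1+\xi^2}=v_1$. Therefore
$v:=\max\{v_1,v_2\}$ is subharmonic on $S\cap\C$. Near a point at infinity with
$y\ne0$ we have $v=1/|\sin y|$, while $v\ge v_1\to\infty$ at the point $+\infty$.
Thus $u+v$ has the required properties.
\end{proof}

By a \emph{box} we mean a product of open discs, one for each variable, where the
factor for $w_n$ may also be a half strip. Boxes are admissible and form a basis
of the topology of $\hat Y$.

We quote the following standard result.

\begin{theorem}[\cite{Ho}, Theorem 4.4.2]\label{L2}
Let $G\subset\C^\nu_\zeta$ be a pseudo-convex open set, $\varphi$ a
plurisubharmonic function on $G$, and $q\ge1$. If $f$ is a $\dbar$-closed
$(0,q)$-form with $\int_G|f|^2e^{-\varphi}<\infty$, then $f=\dbar g$ for a locally
square integrable $(0,q-1)$-form $g$ with
$\int_G|g|^2e^{-\varphi}(1+|\zeta|^2)^{-2}<\infty$.
\end{theorem}

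\begin{theorem}\label{vanishing}
If $\Omega\subset\hat Y$ is admissible, then $\Hh^k(\Omega,\OY)=0$ for $k\ge1$.
\end{theorem}

\begin{proof}
For $U$ open in $\hat Y$, let $\mathcal L^q(U)$ consist of the $(0,q)$-forms $f$ on
$U\cap Y$ such that $f$ and $\dbar f$ are locally square integrable and each
compact $K\subset U$ admits $H>0$ with
\[
\int_{K\cap Y}\bigl(|f|^2+|\dbar f|^2\bigr)e^{-H\rho}<\infty .
\]
Taking $e^{-x_n}$ as a coordinate in place of $x_n$ makes $\hat Y$ a manifold with
boundary. Its smooth functions have first derivatives in $(w,t)$ that are bounded
on compact sets, so they act on the sheaves $\mathcal L^q$, which are therefore
fine.

The kernel of $\dbar$ in $\mathcal L^0$ is $\OY$. One inclusion holds because
$e^{-\rho}$ is integrable on $K\cap Y$. The other follows from the mean value
inequality on the balls of a small fixed radius $\delta$ centered in $K\cap Y$:
they all lie in one compact subset of $U$, and on each of them $\rho$ is at most
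$e^\delta$ times its value at the center.

It now suffices to prove that $(\mathcal L^\bullet(\Omega),\dbar)$ is exact in
positive degrees for every admissible $\Omega$. Indeed, for boxes this shows that
$\mathcal L^\bullet$ is a fine resolution of $\OY$, and then it gives the theorem.

Let $u$ be as in the definition of admissibility, and let
$f\in\mathcal L^q(\Omega)$ be $\dbar$-closed, $q\ge1$. The set $\Omega\cap Y$ is
pseudo-convex, as $u+\rho$ is a plurisubharmonic exhaustion of it. The sets
$K_j:=\{j\le u\le j+1\}$ are compact, so by dominated convergence there are
$H_j\ge1$ with
\[
\int_{K_j\cap Y}|f|^2e^{-H_j\rho}\le2^{-j}\qquad(j=0,1,2,\dots).
\]
Choose a convex increasing function $\chi$ with $\chi(j)\ge\log H_j$ for all $j$.
Then
\[
\varphi:=\exp\bigl(x_n+\chi(u)\bigr)=\rho\,e^{\chi(u)}
\]
is plurisubharmonic, and $\varphi\ge H_j\rho$ on $K_j\cap Y$. Hence
$\int_{\Omega\cap Y}|f|^2e^{-\varphi}\le2$, and Theorem \ref{L2} provides a
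solution $g$ of $\dbar g=f$. For compact $K\subset\Omega$ there are $H$ and $C$ with
$\varphi\le H\rho$ and $(1+|w|^2+|t|^2)^2\le Ce^{\rho}$ on $K\cap Y$. Thus
$g\in\mathcal L^{q-1}(\Omega)$.
\end{proof}

Since admissibility passes to finite intersections, Leray's theorem for relative
coverings gives the following.

\begin{corollary}\label{leray}
Let $U$ and $U_1,\dots,U_d\subset U$ be admissible subsets of $\hat Y$, and let
$F:=U\setminus\bigcup_jU_j$. Then $\Hh^k_F(U,\OY)=0$ for $k>d$, and
\[
\Hh^d_F(U,\OY)\simeq
\OY\Bigl(\bigcap_iU_i\Bigr)\Big/\sum_{j=1}^d\OY\Bigl(\bigcap_{i\ne j}U_i\Bigr),
\]
compatibly with restriction to admissible subsets of $U$. An intersection over no
indices means $U$.
\end{corollary}

\section{The edge of the wedge theorem for the sheaf $\OX$}

We first show that a class with compact support in the first $d$ variables is
determined by its restriction to any box in the remaining ones. The main theorem
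is then proved in Subsection 3.2.

\subsection{A uniqueness lemma for the sheaf $\OY$}

For $r>0$, put $I:=[-r,r]$ and $\Delta:=\{\zeta\in\C;\ |\zeta|<2r\}$.

\begin{lemma}\label{unique}
Let $0\le d<n$, and let $V'\subset V$ be non-empty boxes in the variables
$(w_{d+1},\dots,w_n,t)$. Then the restriction
\[
\Hh^d_{I^d\times V}(\Delta^d\times V,\OY)\longrightarrow
\Hh^d_{I^d\times V'}(\Delta^d\times V',\OY)
\]
is injective.
\end{lemma}

\begin{proof}
Apply Corollary \ref{leray} to $U=\Delta^d\times V$ and $U_j=U\cap\{w_j\notin I\}$.
The group on the left becomes $A/\sum_jA_j$, where
$A:=\OY((\Delta\setminus I)^d\times V)$ and $A_j\subset A$ consists of the sections
which extend to $w_j\in\Delta$. For $f\in A$ and $1\le j\le d$, put
\[
Q_jf:=\frac1{2\pi\ii}\oint_{|\zeta|=s}\frac{f|_{w_j=\zeta}}{\zeta-w_j}\,d\zeta,
\qquad\max\{r,|w_j|\}<s<2r .
\]
This does not depend on $s$. It belongs to $A_j$, because the circle is compact
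and $\rho$ does not involve $w_j$. By Cauchy's formula $Q_j$ is the identity on
$A_j$, and by Fubini's theorem the $Q_j$ commute. Hence
$P:=(1-Q_1)\cdots(1-Q_d)$ annihilates every $A_j$. Expanding the product also
gives $f-Pf\in\sum_jA_j$. Thus the class of $f$ is zero if and only if $Pf=0$.

The same holds for $V'$, and $P$ commutes with restriction. So if the class of $f$
vanishes over $V'$, then $Pf$ vanishes on a non-empty open subset of the connected
set $((\Delta\setminus I)^d\times V)\cap Y$. By the identity theorem $Pf=0$. (For
$d=0$ the argument applies with $P=1$.)
\end{proof}

\subsection{Pure codimensionality of $\overline N$ and $\partial N$}

\begin{theorem}[\cite{HU2}, Theorems 3.12 and 3.15]\label{main}
For all $n\ge1$ and $m\ge0$,
\[
\mathscr H^k_{\overline N}(\OX)=0\quad\text{and}\quad
\mathscr H^k_{\partial N}(\OX)=0\qquad(k\ne n).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{chart} we may replace $\OX$, $\overline N$, $\partial N$ by $\OY$,
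$Z_n$, $Z_\infty$.

\medskip\noindent
\emph{The case $k>n$.} Each point of $Z_n$ has a basis of neighborhoods consisting
of boxes $U$ whose $n$-th factor is a disc or a half strip with $b=0$ and
$\epsilon<\pi/2$. By Lemma \ref{examples}, $U\setminus Z_n$ is the union of the $n$
admissible sets $U\cap\{y_j\ne0\}$. Replacing the last of them by
$U\cap\{w_n\ne+\infty\}$, we obtain $n$ admissible sets with union
$U\setminus Z_\infty$. Corollary \ref{leray} gives both assertions.

\medskip\noindent
\emph{The case $k<n$.} We prove by induction on $d=0,\dots,n$ that
\begin{equation}\label{ind}
\mathscr H^k_{Z_d}(\OY)=0\qquad(k<d).
\end{equation}
Let us first note a consequence of \eqref{ind}. Put
$\mathcal F:=\mathscr H^d_{Z_d}(\OY)$. If $U$ is open and $F$ is closed in
$U\cap Z_d$, then $\mathbf R\Gamma_F(U,\OY)=
\mathbf R\Gamma_F(U,\mathbf R\Gamma_{Z_d}\OY)$, and so \eqref{ind} implies
\begin{equation}\label{sections}
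\Hh^k_F(U,\OY)=0\quad(k<d),\qquad \Hh^d_F(U,\OY)=\Gamma_F(U,\mathcal F),
\end{equation}
compatibly with restrictions. For $d=n$ this settles the case $k<n$ for both $Z_n$
and $Z_\infty$.

For $d=0$ there is nothing to prove. Assume \eqref{ind} for some $d<n$, and let
$p\in Z_{d+1}$. After a real translation in $w_1,\dots,w_d$, these coordinates
vanish at $p$. Consider the map
\[
\sigma:\ w_{d+1}\longmapsto w_{d+1}+\ii\,(w_1^2+\dots+w_d^2),
\]
which leaves the other coordinates unchanged. It is a homeomorphism of $\hat Y$,
biholomorphic on $Y$. If $d+1<n$, it preserves $\rho$. If $d+1=n$, it multiplies
$\rho$ by a positive continuous function of $(w_1,\dots,w_d)$. In either case
$\sigma$ preserves $\OY$. It fixes $p$ and carries $Z_{d+1}$ onto
\[
\Pi:=Z_d\cap\{y_{d+1}=x_1^2+\dots+x_d^2\}.
\]
It is therefore enough to show that $\Hh^k_{\Pi\cap U}(U,\OY)=0$ for $k\le d$, when
$U$ runs through a basis of neighborhoods of $p$.

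Such a basis is given by the boxes $U=\Delta^d\times V$ containing $p$ for which
$|y_{d+1}|<r^2$ on $V$, with $r>0$ arbitrary. Since $y_{d+1}(p)=0$, there is a
non-empty box $V'\subset V$ on which $y_{d+1}<0$. The equation of $\Pi$ shows that
\[
\Pi\cap U\subset I^d\times V,\qquad \Pi\cap(\Delta^d\times V')=\emptyset .
\]
By \eqref{sections}, the group $\Hh^k_{\Pi\cap U}(U,\OY)$ is zero for $k<d$, and for
$k=d$ its elements are the sections of $\mathcal F$ on $U$ with support in $\Pi$.
Such a section belongs to
\[
\Gamma_{I^d\times V}(U,\mathcal F)=\Hh^d_{I^d\times V}(\Delta^d\times V,\OY)
\]
and vanishes on $\Delta^d\times V'$. By Lemma \ref{unique} it is zero. This proves
\eqref{ind} for $d+1$, and with it the theorem.
\end{proof}

\section{The sheaf of Laplace hyperfunctions}

We close by recalling from \cite{HU2}, Section 4, how the theorem is applied. We
fix an orientation of $M$ and omit orientation sheaves. The sheaf of Laplace
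hyperfunctions with holomorphic parameters is
\[
\mathcal{BO}^{\exp}_{\overline N}:=\mathscr H^n_{\overline N}(\OX).
\]
By Theorem \ref{main}, its group of sections on $U\cap\overline N$ is
$\Hh^n_{U\cap\overline N}(U,\OX)$ for every open $U\subset\hat X$. On $N$ it is the
usual sheaf $\mathcal{BO}_N$ of hyperfunctions with holomorphic parameters. Let
$j:N\to\overline N$ be the inclusion.

\begin{corollary}[cf.\ \cite{HU2}, Theorem 4.4]
The sequence
\[
0\to\mathscr H^n_{\partial N}(\OX)\to\mathcal{BO}^{\exp}_{\overline N}
\to j_*\mathcal{BO}_N\to0
\]
of sheaves on $\overline N$ is exact.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the cone of
$\mathbf R\Gamma_{\partial N}\OX\to\mathbf R\Gamma_{\overline N}\OX$ is
$\mathbf Rj_*\mathcal{BO}_N[-n]$, and $\mathscr H^{n+1}_{\partial N}(\OX)=0$. The
long exact cohomology sequence gives the result.
\end{proof}

\end{document}
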